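\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fill}{\mathcal{S}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

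\begin{document}

\title{\textbf{Calabi--Yau compactifications and crepant resolutions of irrational singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for removing the boundary of a relative Calabi--Yau dg-category while
keeping it smooth and proper, and draw two consequences. In every dimension $d\geq 4$ there is a smooth and
proper Calabi--Yau dg-category which is birational to $\PP^d$. There is also an isolated Gorenstein
singularity of dimension $4$ which is not rational and has a strongly crepant categorical
resolution. The proofs rest on commutator relations between autoequivalences of the cube of an
elliptic curve, and on a Zariski gluing of dg-categories with two ends.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper constructs Calabi--Yau dg-categories in two situations where no Calabi--Yau variety
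exists. Its starting point is the dictionary of \cite{to} (see also \cite{bd2}). The stack of objects of a
smooth and proper Calabi--Yau dg-category is shifted symplectic. If the Calabi--Yau structure is only
relative, so that the category has a boundary, one gets instead a Lagrangian morphism to the stack
of objects of the boundary. The basic example of the second kind is a smooth variety $Y$ with a smooth
anticanonical divisor $D$. It is natural to ask whether the boundary can be removed. Is $\Perf(Y-D)$, with
its volume form, an open part of a Calabi--Yau dg-category without boundary which is as proper as $Y$?

For varieties the answer is no, because the pole along $D$ is a birational obstruction. When $Y$ is projective,
this is the birational invariance of holomorphic forms. When $D$ is contracted to a singular point, it is the fact
that a Gorenstein singularity with a crepant resolution is rational. Stafford and Van den Bergh \cite{sv}
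proved that this last fact remains true for non-commutative crepant resolutions. Irrational singularities
do have categorical resolutions \cite{kl}, and these can satisfy weakened forms of crepancy \cite{cr}.
However, the strongly crepant resolutions of \cite{ku,vdb} of which we are aware, including the recent
counterexamples to their uniqueness \cite{min}, all resolve rational singularities.

We show that for dg-categories this obstruction can disappear, starting in dimension $4$.
The general statement (Theorem \ref{t1}) removes a boundary as soon as its monodromy can be
cancelled by that of another relative Calabi--Yau category. For many boundaries this is possible
(Proposition \ref{p3}). For instance, if $Y$ is projective, $D$ is connected with globally
generated normal bundle, and $E$ is an elliptic curve, then $(Y-D)\times E^3$ has a smooth and proper Calabi--Yau
compactification (Corollary \ref{c2}). There are two main applications. The first is global
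(Theorem \ref{t2}): for every $d\geq 4$, some smooth and proper Calabi--Yau dg-category of dimension $d$ has a
dense open subset of $\PP^d$ as a localization. Its Serre functor is the shift $[d]$ itself, and not merely
a root of a shift as for orbifolds. The second is local (Theorem \ref{t3}): a cone over a smooth
Calabi--Yau threefold can have a strongly crepant categorical resolution in the sense of \cite{vdb}.
Thus the theorem of Stafford and Van den Bergh does not extend to categorical resolutions.

The proofs are algebraic, but they follow a picture. The categories we construct should be seen as
Fukaya categories of closed surfaces of large genus, with coefficients in a local system of Calabi--Yau
categories whose monodromy compensates the Euler class of the surface. Several ingredients
of this picture are borrowed. The gluing of relative Calabi--Yau structures is due to Brav and Dyckerhoff
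\cite{bd1}, and was developed for surfaces with boundary and with coefficients by Christ \cite{ch}. Our
Lemma \ref{l3} is a variant of Barbacovi's composition of spherical twists \cite{ba}. The idea that a closed hyperbolic
surface can be assembled by Zariski gluing comes from \cite{ps,aek}, where the coefficients are constant
and the categories are periodic. Hyperbolic geometry was used by Fine and Panov \cite{fp} to produce non-K\"ahler
manifolds with $c_1=0$. \\

We work over $\CC$. All functors and all complexes of morphisms are derived.

\section{Reminders on relative Calabi--Yau structures}

Our dg-categories are small and are taken up to Morita equivalence. We write $\wh{\A}$ for the category of modules
over $\A$, and identify $\A$ with the compact objects of $\wh{\A}$. Bimodules are identified with
functors which preserve colimits. A dg-functor $f:\B\to\A$ has a right adjoint $F:\wh{\A}\to\wh{\B}$, which
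preserves limits and colimits. The category of modules over a homotopy pushout is the fiber product of the
categories of modules along these right adjoints. A \emph{localization} is a quotient $\A\to\A/K$ by a thick
subcategory. Its right adjoint identifies $\wh{\A/K}$ with the right orthogonal $K^\perp\subset\wh{\A}$
\cite{ne}, and it gives long exact sequences in Hochschild and negative cyclic homology \cite{ke2}.

When $\A$ is smooth we denote by $\A^!$ the dual of the diagonal bimodule. If $P\in\A$ is such that $\Hom(Q,P)$ has
finite dimensional cohomology for all $Q\in \A$, then by \cite[Lemma 4.1]{ke1}
\begin{equation}\label{e0}
\Hom(\A^!m,P)\simeq \Hom(P,m)^\vee \qquad (m\in\wh{\A}).
\end{equation}
A \emph{Calabi--Yau structure of dimension $d$} on $\A$ is a class in $HC^-_d(\A)$ for which the
induced morphism $\A^![d]\to\A$ is an equivalence. Smoothness and Calabi--Yau structures pass to localizations.
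If $\A$ is also proper, such a class gives a non-degenerate $S^1$-equivariant trace
$HH(\A)\to\CC[-d]$ \cite[\S 3]{bd1}, which is a Calabi--Yau structure in the sense of \cite{to}. \\

\textbf{The relative case.} Let $f:\B\to X$ be a dg-functor between smooth dg-categories. A class
in $HC^-_{n+1}(X,\B)$, with boundary $\eta\in HC^-_n(\B)$, induces a commutative square of $X$-bimodules
$$\xymatrix{X^![n] \ar[r] \ar[d]_-{\xi} & (fF)^![n] \ar[d]^-{\eta} \\
\fib(fF\to\id) \ar[r] & fF,}$$
whose top arrow is dual to the counit. The class is a \emph{Calabi--Yau structure on $f$} if $\eta$ is a Calabi--Yau
structure and $\xi$ is an equivalence \cite[\S 4]{bd1}. It then induces a Calabi--Yau structure on the \emph{interior}
$X^\circ:=X/\langle f(\B)\rangle$. Note that $\wh{X^\circ}=\ker F$. By the K\"unneth formula, these
structures can be tensored with a Calabi--Yau dg-category. We will use the following
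results of \cite[\S 5, \S 6]{bd1}.

\begin{prop}\label{p1}
\begin{enumerate}
\item If $i:D\to Y$ is a smooth anticanonical divisor in a smooth variety, then $i_*:\Perf(D)\to\Perf(Y)$
has a Calabi--Yau structure of dimension $\dim Y$. On $Y-D$ it induces the volume form with a simple pole along $D$.
\item Let $A_2$ be the dg-category freely generated by one morphism. The functor $\Perf(\CC)^3\to A_2$ given
by the source, the target and the cone has a Calabi--Yau structure of dimension $1$, with boundary $(1,-1,1)$.
\item Suppose that $\A\times\B\to X$ and $\B\times\A'\to X'$ have Calabi--Yau structures whose boundaries on $\B$
are opposite. Then $X\sqcup_\B X'$ is smooth, and the two classes glue to a Calabi--Yau structure on
$\A\times\A'\to X\sqcup_\B X'$.
\end{enumerate}
\end{prop}

For orbifolds the following criterion will be enough.

\begin{lem}\label{l1}
Let $f:\B\to X$ be a non-zero functor between smooth and proper dg-categories, and let $\eta$ be a Calabi--Yau structure of
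dimension $n$ on $\B$. Suppose that $HH^0(X)=\CC$, that $HH_i(X)=0$ for $i\geq n$, and that
$\cone(fF\to\id)$ is isomorphic to $X^![n+1]$. Then $f$ has a Calabi--Yau structure with boundary $\eta$.
\end{lem}

\textit{Proof:} As $HC^-_n(X)=0$, some relative class has boundary $\eta$. The source and the target
of $\xi$ are isomorphic invertible bimodules, so $\xi$ is either zero or an equivalence. If it were zero,
the square would show that the dual of the counit vanishes. Then the counit, and hence $f$, would be zero.
\hfill $\Box$

\section{Fillings of a Calabi--Yau dg-category}

We fix a smooth and proper dg-category $\C$ with a Calabi--Yau structure $\eta$ of dimension $n$, and we
assume that $HH^{<0}(\C)=0$ and $HH^0(\C)=\CC$. Then $HH_{>n}(\C)=0$ and $HC^-_n(\C)=HH_n(\C)=\CC\eta$.

To treat the global and the local problem together, we also fix a finitely generated commutative
$\CC$-algebra $R$ and a maximal ideal $\mathfrak m$. The global case is $R=\CC$. An $R$-linear dg-category is
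\emph{$R$-finite} if the total cohomology of each complex of morphisms is a finitely generated $R$-module.
Categories given over $\CC$, such as $\C$, are made $R$-linear through $R/\mathfrak m$. Smoothness
and Calabi--Yau structures are always understood over $\CC$.

\begin{df}\label{d1}
A \emph{filling of $\C$ over $R$} is a non-zero $R$-linear functor $f:\C\to X$, with $X$ smooth and
$R$-finite, endowed with a Calabi--Yau structure with boundary $\eta$, and such that the \emph{cotwist}
$$\kappa:=\fib(\id\to Ff)$$
is an autoequivalence of $\C$. We denote by $\Fill$ the set of isomorphism classes of cotwists of fillings over $\CC$.
\end{df}

For example, let $Y$ be smooth and proper over $\Spec R$, and let $D$ be a smooth connected anticanonical
divisor lying over $\mathfrak m$. Then $\Perf(Y)$ is a filling of $\Perf(D)$ with cotwist $N[-2]$, where $N$ is the normal bundle.
Here and below a line bundle also denotes the corresponding autoequivalence.

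For $c\in\C$ and $m\in X$, the cohomology groups of $\Hom(fc,m)$ and $\Hom(m,fc)$ are killed by $\mathfrak m$,
so they are finite dimensional. In particular $F$ sends $X$ to $\C$.

\begin{lem}\label{l2}
For any filling, the morphism $Ff\to\kappa[1]$ induces an equivalence
$$\psi:\Hom(m,fc)\longrightarrow\Hom(Fm,\kappa c[1]) \qquad (m\in\wh{X},\ c\in\wh{\C}).$$
\end{lem}

\textit{Proof:} Both sides send colimits in $m$ to limits, and for $m$ compact they preserve colimits in $c$. So we
may assume that $c$ is compact. Every $m$ is an extension of an object of $\ker F$ by an object generated
under colimits by $f(\C)$, and it is enough to treat two cases.

If $Fm=0$, the Calabi--Yau structure gives $m\simeq X^!m[n+1]$. By (\ref{e0}), $\Hom(m,fc)$ is then
a shift of $\Hom(fc,m)^\vee=0$. If $m=fc'$, then $\psi$ is the middle arrow of a morphism of triangles
$$\xymatrix{\Hom(c',c) \ar[r] \ar[d]_-{\kappa[1]} & \Hom(c',Ffc) \ar[r] \ar[d] & \Hom(c',\kappa c[1]) \ar@{=}[d] \\
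\Hom(\kappa c'[1],\kappa c[1]) \ar[r] & \Hom(Ffc',\kappa c[1]) \ar[r] & \Hom(c',\kappa c[1]),}$$
whose outer arrows are equivalences. \hfill $\Box$ \\

\textbf{Joins and handles.} Two boundary components can be merged into one.

\begin{lem}\label{l3}
Let $X$ be smooth and $R$-finite, and let $(f_1,f_2):\C\times\C\to X$ be an $R$-linear functor with a Calabi--Yau
structure of boundary $(-\eta,\eta)$. Assume that the $f_i$ are non-zero, that their cotwists $\kappa_i$ are
invertible, and that $F_1f_2=F_2f_1=0$. Let $X^\#$ be obtained from $X$ by freely adjoining a natural transformation
$\theta:f_1\to f_2$. Then $f=\cone(\theta):\C\to X^\#$ is a filling over $R$, with cotwist $\kappa_1\kappa_2$.
\end{lem}

\textit{Proof:} We have $X^\#=X\sqcup_{\C\times\C}(\C\otimes A_2)$, so Proposition \ref{p1} gives the
smoothness and the Calabi--Yau structure. An $X^\#$-module is an $X$-module $m$ with a morphism
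$F_2m\to F_1m$, and the right adjoint $F$ of $f$ takes the fiber of this morphism. Such a morphism is the same as an action of the
functor $f_1F_2$, whose square is zero. So the free module on $m$ is $m\oplus f_1F_2m$, and
\begin{equation}\label{e1}
\Hom_{X^\#}(m',m)\simeq\Hom_X(m',m)\oplus\Hom_X(m',f_1F_2m).
\end{equation}
Hence $X^\#$ is $R$-finite. As there are no morphisms from $f_2c$ to $f_1c$, the functor $f$ is non-zero.
With $M_i=F_if_i$, formula (\ref{e1}) gives $Ff\simeq\fib(M_1\oplus M_2\to M_1M_2)$, where all the maps are given by units.
The cotwist is thus the total fiber of the square obtained by composing $\id\to M_1$ with $\id\to M_2$.
This total fiber is $\kappa_1\kappa_2$. \hfill $\Box$ \\

The lemma applies to the product $X_1\times X_2$ of two fillings, after changing the sign of the first class. We call
the result the \emph{join} of $X_1$ and $X_2$.

\begin{prop}\label{p2}
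The set $\Fill$ is stable under composition. If $a$ and $b$ are autoequivalences of $\C$ which preserve $\eta$, then
$aba^{-1}b^{-1}[-4]\in\Fill$.
\end{prop}

\textit{Proof:} The join gives the first assertion. For the second, let $X$ be freely generated by two functors
$g_0,g_1$ with source $\C$ and two natural transformations $\theta_1:g_0\to g_1$ and $\theta_2:g_0a\to g_1$.
The $g_i$ are fully faithful, there are no morphisms from $g_1(\C)$ to $g_0(\C)$, and
$$\Hom(g_0c,g_1c')=\Hom(c,c')\oplus\Hom(c,ac').$$
So $X$ is proper. It is the pushout of two copies of $\C\otimes A_2$ along their sources and targets.
Since $a$ preserves $\eta$, Proposition \ref{p1} gives a Calabi--Yau structure with boundary $(-\eta,\eta)$ on the
pair $f_i=\cone(\theta_i)$. Computing the morphisms between these cones, we find
$$F_1f_1\simeq\id\oplus a[-1],\qquad F_2f_2\simeq\id\oplus a^{-1}[-1],\qquad F_1f_2=F_2f_1=0.$$
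We apply Lemma \ref{l3} to $(f_1,f_2b^{-1})$, whose cotwists are $a[-2]$ and $ba^{-1}b^{-1}[-2]$. \hfill $\Box$ \\

\textbf{Boundaries with many fillings.} The cotwists met so far involve negative shifts. To cancel them we need
positive shifts in $\Fill$, and these will come from products of commutators.

Let $E$ be an elliptic curve and $G$ a subgroup of $\operatorname{Aut}(E,0)$. Let $D'$ be a smooth connected projective
$G$-variety with trivial canonical bundle, possibly a point. We assume that the diagonal action of $G$ on
$E^3\times D'$ preserves the volume form, and we set
$$D=[(E^3\times D')/G],\qquad \C=\Perf(D),\qquad n=\dim D.$$
We compute Hochschild invariants with the orbifold HKR theorem \cite{ach}. A component of dimension $r$ of the
fixed locus of a group element contributes to $HH_i$ only for $|i|\leq r$, and to $HH^i$ only when $i$ is at least its codimension.
In particular $\C$ satisfies our assumptions, with $\eta$ the volume form. Let $\iota$ be the involution $(-1,\id)$
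of $D$. It acts by $-1$ on $\eta$.

\begin{prop}\label{p3}
\begin{enumerate}
\item The direct image along the double cover $\varpi:D\to[D/\iota]$ is a filling, with cotwist $\iota^*[-1]$.
\item For every line bundle $N$ on $[E^3/G]$ there is an integer $e>0$ such that $N^{ek}[2l]\in\Fill$ for all $k,l\in\ZZ$.
In particular $\Fill$ contains all even shifts.
\end{enumerate}
\end{prop}

\textit{Proof:} (1) The group $G\times\langle\iota\rangle$ acts faithfully on $E^3\times D'$ and does not preserve
the volume form. So $X=\Perf([D/\iota])$ has $HH^0(X)=\CC$ and $HH_{\geq n}(X)=0$. We have
$\varpi_*\OO=\OO\oplus\varepsilon$, where $\varepsilon\simeq\varepsilon^{-1}$ is the canonical bundle of $[D/\iota]$.
The cone of the counit $\varpi_*\varpi^*\to\id$ is therefore $\varepsilon[1]\simeq X^![n+1]$, and Lemma \ref{l1} applies.
The cotwist is read from $\varpi^*\varpi_*=\id\oplus\iota^*$.

(2) Let $\sigma$ and $\tau=\OO_E(0)$ be the spherical twists of $\Perf(E)$ along $\OO_E$ and along the skyscraper sheaf at
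the origin. They satisfy $\sigma\tau\sigma\simeq\tau\sigma\tau$ and $(\sigma\tau)^6\simeq[2]$ \cite{st}. With
$[v,w]=vwv^{-1}w^{-1}$, the following identity holds in the braid group on three strands:
$$[\tau^{-1}\sigma,\tau\sigma^{-1}]=(\sigma\tau)^3\tau^{-6}.$$
Indeed, the two sides have the same exponent sum and the same image in $SL_2(\ZZ)$, and these two invariants determine a
braid. As $(\sigma\tau)^3$ is central, the square of this commutator acts by $\tau^{-12}[2]$.

The kernels of $\sigma$ and $\tau$ are $G$-equivariant. Their external cubes are equivariant kernels on $E^3$, and so
induce autoequivalences of $\C$ \cite{pl}. These preserve $\eta$, because $\tau$ and its conjugate $\sigma$ act trivially on
$H^{1,0}(E)$. Two equivariant structures on an invertible kernel differ by a character of $G$. We
obtain autoequivalences $v,w$ of $\C$ preserving $\eta$, and a line bundle $M$ on $[E^3/G]$, with
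$$[v,w]^2\simeq M[6].$$
By Culler's theorem \cite{cu}, $[v,w]^{2h}$ is a product of $h+1$ commutators of words in $v$ and $w$. Proposition \ref{p2}
then gives
\begin{equation}\label{e2}
M^h[6h-4(h+1)]=M^h[2h-4]\in\Fill \qquad (h\geq 1).
\end{equation}

Now $SL_3(\ZZ)$ acts on $E^3$, commutes with $G$ and preserves $\eta$. Line bundles also preserve $\eta$. Choose generators
$\gamma_1,\dots,\gamma_r$ of $SL_3(\ZZ)$, and put $I=\sum_i(\gamma_i-1)\Pic([E^3/G])$. Every element of $I$ is a product of $r$
commutators $[\gamma_i,N_i]$, so that
\begin{equation}\label{e3}
N'[-4r]\in\Fill \qquad (N'\in I).
\end{equation}
The quotient $\Pic([E^3/G])/I$ is the group of coinvariants of $SL_3(\ZZ)$, and we claim that it is torsion. The group
$\Pic([E^3/G])_\QQ$ is a direct summand of $\Pic(E^3)_\QQ$. The latter is an extension of a subrepresentation
of $H^2(E^3,\QQ)=\wedge^2(\QQ^3\oplus\QQ^3)$ by $\Pic^0(E)\otimes\QQ^3$. Neither term has coinvariants, since
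$\wedge^2(\QQ^3\oplus\QQ^3)$ and $\QQ^3$ are semisimple with no trivial summand.

Let $e$ be the order of $N$ modulo $I$, and let $h$ be any positive multiple of the order of $M$ modulo $I$.
Composing (\ref{e2}) with (\ref{e3}) for $N'=N^{ek}M^{-h}$ gives $N^{ek}[2h-4-4r]\in\Fill$.
Here $h$ can be arbitrarily large, and $[-2]\in\Fill$ by (1). This proves (2). \hfill $\Box$

\section{Removing the boundary}

We return to a general $(\C,\eta)$ and state the main existence result.

\begin{thm}\label{t1}
Let $f:\C\to X$ be a filling over $R$, with cotwist $\kappa$. Suppose that $\kappa^{-1}$ and $\id$ belong to $\Fill$.
Then there is a smooth and $R$-finite dg-category $T$, with a Calabi--Yau structure of dimension $n+1$, which has the following
properties.
\begin{enumerate}
\item There is an $R$-linear localization $T\to X^\circ$, compatible with the Calabi--Yau structures. It becomes
an equivalence after inverting any element of $\mathfrak m$.
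\item The full subcategory $\{m\in X \mid Fm=0\}$ embeds $R$-linearly in $T$, compatibly with the functors to $X^\circ$.
\end{enumerate}
\end{thm}

We begin the proof with a reduction. Join $X_1=X$ with a filling $X_2$ over $\CC$ of cotwist $\kappa^{-1}$. The
$X^\circ$-modules are the modules $(m_1,m_2)$ over the join with $m_2=0$ and $F_1m_1=0$. So $X^\circ$ is the quotient of the
interior of the join by the images of $X_2$ and $f_1(\C)$, and these objects are killed by $\mathfrak m$. By (\ref{e1}), the subcategory in (2)
embeds in the corresponding subcategory of the join. We may therefore assume that $\kappa\simeq\id$.

This equivalence can be chosen $R$-linear. Indeed, an $R$-linear structure on the identity functor of $\C$ is a morphism of
dg-algebras from $\CC\otimes_R\CC$ to the Hochschild cochains of $\C$. The source is connective with $H^0=\CC$, and
the connective cover of the target is $\CC$, so this morphism is unique. We fix such an equivalence.

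The canonical morphism $s:\kappa\to\id$ is now an element of $HH^0(\C)=\CC$. Its cone $Ff$ is non-zero, so
$$s=0\qquad\text{and}\qquad Ff\simeq\id\oplus\id[1].$$

\textbf{A category with two ends.} We write $\C[x]=\C\otimes\CC[x]$. Its modules are the pairs $(c,x)$ formed by an object of $\wh{\C}$
and an endomorphism. Let $\C\to\C[x]$ be left adjoint to $(c,x)\mapsto\cone(x)$. Up to a shift, it is the direct image along
$\{0\}\subset\mathbb A^1$. We set
$$W:=\C[x]\sqcup_\C X.$$
This is an $R$-linear dg-category. By Proposition \ref{p1} it is smooth, and it has a Calabi--Yau structure $\eta_W$ of dimension $n+1$.

A $W$-module is a pair $(c,m)\in\wh{\C}\times\wh{X}$ together with an exact triangle $c\xrightarrow{x}c\to Fm$. Here is a more symmetric
description. Let $\E$ be the category of triples $e=(c,m,\gamma:c\to Fm)$, and put $p(e)=c$ and $q(e)=\fib(\gamma)$.
A $W$-module is then a pair $N=(e,u)$, with $u:q(e)\simeq p(e)$, and
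\begin{equation}\label{e4}
\Hom_W(N,N')=\fib\big(\Hom_\E(e,e')\to\Hom(qe,pe')\big),\quad \phi\mapsto p(\phi)u-u'q(\phi).
\end{equation}
The functors $p$ and $q$ have left adjoints
$$\lambda(c)=(c,fc,\text{unit})\qquad\text{and}\qquad\mu(c)=(c,0,0).$$
We have $p\lambda=p\mu=q\mu=\id$ and $q\lambda=\kappa\simeq\id$. The counit $\mu q\to\id$ gives the canonical morphism $x:q\to p$,
and the counit $\lambda p\to\id$ gives a morphism $y:p\to q$. Using $u$, we view $x$ and $y$ as natural endomorphisms of the
component $c$ of a $W$-module. They satisfy
$$xy=0,\qquad yx=0.$$
Indeed $xy=s$. For the second relation, let $\alpha:fc\to m$ be adjoint to $\gamma$. As $Ff[-1]\to\kappa$ has a natural section,
$y$ factors as $c\to Ffc[-1]\xrightarrow{F\alpha}Fm[-1]\to qe$. Moreover $\alpha\circ f(x)=0$, since it is adjoint to $\gamma x=0$.

The modules with $e\simeq\mu(c)$ form a copy of the category of $\C[x^{\pm1}]$-modules, on which $y=0$. Those with $e\simeq\lambda(c)$, that is with $\alpha$
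invertible, form a copy of the category of $\C[y^{\pm1}]$-modules, on which $x=0$. We call them the \emph{$x$-end} and the \emph{$y$-end}.
For any module $N'$, formula (\ref{e4}) and the two adjunctions give
\begin{equation}\label{e5}
\Hom_W(N,N')\simeq
\begin{cases}
\Hom_{\C[x]}(c,c') & \text{if $N$ is in the $x$-end,}\\
\Hom_{\C[y]}(c,c') & \text{if $N$ is in the $y$-end.}
\end{cases}
\end{equation}
There are thus no morphisms between the two ends, in either direction. Setting $O:=\C[x^{\pm1}]\times\C[y^{\pm1}]$, we get a
fully faithful $R$-linear functor $j_*:\wh{O}\to\wh{W}$.

For $c_0\in\C$ and $m_0\in X$, let $\ell(c_0)$ and $t(m_0)$ be the objects of $W$ which corepresent $N\mapsto\Hom(c_0,c)$ and
$N\mapsto\Hom(m_0,m)$. They generate $W$. We say that an object is \emph{elementary} if it has the form $\ell(c_0)\oplus t(m_0)$.

Every elementary object has a natural endomorphism $z$. On $\ell(c_0)$ it is induced by $x+y$. To define it on $t(m_0)$,
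note that by Lemma \ref{l2} the morphism $Fm\to qe[1]\simeq c[1]$ corresponds to a natural morphism $\beta:m\to fc$. We let $z$
be induced by $\alpha\beta:m\to m$. Let $K\subset W$ be the thick subcategory generated by the cones of all these endomorphisms.

\begin{lem}\label{l4}
The essential image of $j_*$ is $K^\perp$. Hence $j_*$ is right adjoint to a localization $j^*:W\to O$ with kernel $K$.
\end{lem}

\textit{Proof:} A module lies in $K^\perp$ if and only if $x+y$ and $\alpha\beta$ are invertible. This holds on the $x$-end, where $m=0$. It holds
on the $y$-end, where $\alpha=\id$ and $\beta=f(y)$.

Conversely, let $N\in K^\perp$. It maps to the object $c[x^{-1}]$ of the $x$-end. Passing to the fiber, we may assume that
$c[x^{-1}]=0$. Since $xy=yx=0$, the endomorphism $x(x+y)^{-1}$ is an idempotent with image $c[x^{-1}]$. So $x=0$ and $y$ is
invertible. The counit $\lambda(c)\to e$ is then inverted by both $p$ and $q$, so $F\alpha$ is an equivalence. As $\alpha\beta$ is
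invertible, the fiber of $\alpha$ is a direct summand of $fc$. It is killed by $F$, hence it is zero. So $N$ lies in the $y$-end.
\hfill $\Box$ \\

\textbf{The elementary objects.} Put $\Lambda=\CC[x,y]/(xy)$. We make $O$ linear over $\CC[z^{\pm1}]$ by letting $z$ act as $x$ on the first factor and as
$y$ on the second.

\begin{lem}\label{l5}
\begin{enumerate}
\item The components of the module $\ell(c_0)$ are $c=c_0\otimes\Lambda$ and $m=f(c_0\otimes\CC[y])$. With $V=Fm_0[-1]$, the components of
$t(m_0)$ are $c=V\otimes\CC[y]$ and $m=m_0\oplus f(V\otimes\CC[y])$.
\item For every module $N$ we have $j^*N\simeq(c[x^{-1}],c[y^{-1}])$.
\item Let $P$ and $P'$ be elementary. Then $H=H^*\Hom_O(j^*P,j^*P')$ is a free $\CC[z^{\pm1}]$-module of finite rank.
Moreover $H^*\Hom_W(P,P')$ has an $R$-submodule, with finitely generated quotient, which maps isomorphically onto a $\CC[z]$-lattice in $H$.
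\end{enumerate}
\end{lem}

\textit{Proof:} (1) Consider $e=\bigoplus_{i\geq0}\mu(c_0)\oplus\bigoplus_{i\geq0}\lambda(c_0)$. Label the values of $q$ and $p$ on the $i$-th copy of
$\mu(c_0)$ by $x^i$ and $x^{i+1}$. Label the values of $p$ and $q$ on the $i$-th copy of $\lambda(c_0)$ by $y^i$ and $y^{i+1}$. Let $u$ match equal labels.
By (\ref{e4}), the complex of morphisms from $(e,u)$ to $N'$ is the fiber of the map between products of copies of $\Hom(c_0,c')$ given,
up to signs, by
$$(\chi_i,\phi_i)_{i\geq0}\longmapsto\big(\phi_0-\chi_0,\ (\chi_{i+1}-x\chi_i)_i,\ (\phi_{i+1}-y\phi_i)_i\big).$$
This map is triangular, so $\phi_0$ identifies its fiber with $\Hom(c_0,c')$. Thus $(e,u)\simeq\ell(c_0)$.

For $t(m_0)$, take $e=(0,m_0,0)\oplus\bigoplus_{i\geq0}\lambda(V)$. Label $q(0,m_0,0)=V$ by $y^0$, and the other terms as before.
The same computation gives $\Hom(m_0,m')$.

(2) The right hand side is the identity on $\wh{O}$, so it maps naturally to $j^*N$. Both sides preserve colimits. It is
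therefore enough to compare their morphisms to objects of the two ends, for $N=\ell(c_0)$ and $N=t(m_0)$. For $\ell(c_0)$, both sides are free on $c_0$.
For $t(m_0)$, both vanish on the $x$-end. For an object $c'$ of the $y$-end, the comparison map
$\Hom(m_0,fc')\to\Hom(V,c')$ is the equivalence $\psi$ of Lemma \ref{l2}, followed by $u'$.

(3) We have to evaluate the unit $P'\to j_*j^*P'$ on $P$. On the component $c$, the unit is the sum of
$c_0\otimes\Lambda\to c_0\otimes(\CC[x^{\pm1}]\oplus\CC[y^{\pm1}])$ and $V\otimes\CC[y]\to V\otimes\CC[y^{\pm1}]$. It is the standard inclusion of a
lattice once the summand $c_0\otimes1$ is removed. On the component $m$, remove the summand $m_0$. The remaining summands come from objects
in the image of $\lambda$, so the unit on them is $f$ applied to $(c_0\oplus V)\otimes\CC[y]\to(c_0\oplus V)\otimes\CC[y^{\pm1}]$.
The removed summands contribute finitely generated $R$-modules, because $\C$ and $X$ are $R$-finite. \hfill $\Box$ \\

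We next compute the volume form on the two ends. By the K\"unneth formula,
$HH_{n+1}(\C[z^{\pm1}])=\eta\otimes\CC[z^{\pm1}]dz$, and the higher Hochschild groups vanish. So a class in $HC^-_{n+1}(O)$ is determined by a pair of $1$-forms.

\begin{lem}\label{l6}
Up to a global sign, $j^*\eta_W=\big(\eta\otimes\frac{dx}{x},\,-\eta\otimes\frac{dy}{y}\big)$.
\end{lem}

\textit{Proof:} The first component is given by the construction of $\eta_W$ and Proposition \ref{p1} (1). The second is a Calabi--Yau
structure, so it has the form $\eta\otimes\nu y^kdy/y$ with $\nu\in\CC^*$ and $k\in\ZZ$. By Lemma \ref{l5} (1), the functor
$N\mapsto(c,x+y)$ preserves compact objects, and so defines a dg-functor $W\to\C[z]$. After inverting $z$, it becomes the direct sum of the two
components of $j^*$. By additivity of Hochschild homology, the form $(1+\nu z^k)dz/z$ is regular at $z=0$. This forces $k=0$ and $\nu=-1$.
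\hfill $\Box$ \\

\textbf{Gluing.} We can now finish the argument. \\

\textit{Proof of Theorem \ref{t1}:} Let $W_1=W$. Let $W_2$ be constructed in the same way from a filling $f':\C\to X'$ over $\CC$ with cotwist $\id$.
We identify the two copies of $O$ by $z\mapsto z^{-1}$, and form the fiber product $\wh{W}_1\times_{\wh{O}}\wh{W}_2$.
Let $T$ be the thick subcategory generated by the triples $(P_1,P_2,\phi)$, where the $P_i$ are elementary and $\phi:j^*_1P_1\simeq j^*_2P_2$.
These objects are compact. \\

\emph{The fiber product is $\wh{T}$.} Every $\ell(c_0)$ occurs in a triple, namely $(\ell(c_0),\ell(c_0),\id)$. Every $t(m_0)\in W_1$ occurs up to a direct
summand. Indeed, as $F'f'\simeq\id\oplus\id[1]$, the objects $t(m_0\oplus m_0[-1])\in W_1$ and $t(f'V)\in W_2$ have the same image in $O$.
The same holds with $W_1$ and $W_2$ exchanged. The cone of
$$(z,\id):(P_1,P_2,\phi\circ j_1^*z)\longrightarrow(P_1,P_2,\phi)$$
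is $(\cone(z),0)$. So $T$ contains the kernel $K_1$, and likewise $K_2$. By Lemma \ref{l4}, an object of $T^\perp$ comes from $\wh{O}$. It is then zero,
because the $j^*\ell(c_0)$ generate $O$. It follows that $T\to W_1$ and $T\to W_2$ are localizations with kernels $K_2$ and $K_1$. We also have a
triangle of $T$-bimodules
\begin{equation}\label{e6}
T\longrightarrow W_1\oplus W_2\longrightarrow O.
\end{equation}

\emph{$T$ is $R$-finite.} Evaluate (\ref{e6}) on two generating triples. The gluing isomorphisms act $\CC[z^{\pm1}]$-linearly. By Lemma \ref{l5} (3), and up to
finitely generated $R$-modules, the second map is given in cohomology by $H_+\oplus H_-\to H$. Here $H_+$ is a $\CC[z]$-lattice and $H_-$ is a
$\CC[z^{-1}]$-lattice. Its kernel and cokernel are the cohomology groups of a vector bundle on $\PP^1$, so they are finite dimensional. \\

\emph{$T$ is smooth.} Applying (\ref{e6}) on both sides expresses any $T$-bimodule as a finite limit of its localizations. So a
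bimodule is perfect, or zero, as soon as its four localizations to $(W_i,W_k)$-bimodules are. For $i=k$, the diagonal of $T$ localizes to the diagonal of
$W_i$, which is perfect. For $i\neq k$ it localizes to the functor $j_{i*}j_k^*$, which is the sum of the contributions of the two ends.

Consider the $x$-end, the other one being identical, and write $x'$ for the variable of $W_k$. The forgetful functor $N\mapsto(c,x)$ preserves limits and colimits, so it is
the restriction along a dg-functor $\C[x]\to W_i$. By (\ref{e5}), $j_{i*}$ is induction along this dg-functor. By Lemma \ref{l5} (2), $j_k^*$ is
restriction to $\C[x']$ followed by inversion of $x'$. Our bimodule is therefore induced from the $(\C[x],\C[x'])$-bimodule
\begin{equation}\label{e7}
\C\otimes\CC[x,x']/(xx'-1),
\end{equation}
which is perfect since $\C$ is smooth. \\

\emph{$T$ is Calabi--Yau.} By Lemma \ref{l6}, the classes $\eta_{W_1}$ and $\pm\eta_{W_2}$ agree in $HC^-_{n+1}(O)$ for a suitable sign.
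The localizations $T\to W_1$ and $W_2\to O$ have the same kernel, so there is a Mayer--Vietoris sequence. It provides a class $\eta_T\in HC^-_{n+1}(T)$ which lifts both.
We test the morphism $T^![n+1]\to T$ on the four localizations. For $i=k$ it is the equivalence given by $\pm\eta_{W_i}$. Let $i\neq k$. The dual of (\ref{e7})
is a shift of $\C^!\otimes\CC[x,x']/(xx'-1)$, and duality commutes with induction. So, again by (\ref{e5}) and Lemma \ref{l5} (2), the source comes
from an $O$-bimodule, as does the target. It is then enough to test the morphism over $O$, where it is the equivalence given by $j^*\eta_W$. \\

\emph{Properties (1) and (2).} The $W$-modules with $c=0$ are the objects of $\ker F$. So $X^\circ=W/\langle\ell(\C)\rangle$, and $\eta_W$ induces the given
class on $X^\circ$. The composite $T\to W\to X^\circ$ is a localization. The kernels of its two steps are generated by $K_2$ and by $\ell(\C)$, whose objects are killed by
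$\mathfrak m$. This proves (1). If $Fm_0=0$, then $t(m_0)$ is the module $(0,m_0)$ by Lemma \ref{l5}. So $t$ is fully faithful on these objects
and sends them to $K_1\subset T$. This proves (2). \hfill $\Box$ \\

For $R=\CC$ the theorem has the following symplectic meaning. We denote by $\M_\A$ the derived stack of $\A$-modules which are perfect over the base.

\begin{cor}\label{c1}
Under the hypotheses of Theorem \ref{t1} with $R=\CC$, the fiber over $0$ of the Lagrangian morphism $\M_X\to\M_\C$ is an open substack of the
$(1-n)$-shifted symplectic stack $\M_T$ of a smooth and proper Calabi--Yau dg-category. The induced form is the one defined by the
Calabi--Yau structure of $X^\circ$.
\end{cor}

\textit{Proof:} The fiber is $\M_{X^\circ}$. Inside $\M_T$ it is defined by the vanishing of finitely many perfect complexes, so it is open. The forms of
\cite{to,bd2} are functorial in the pair formed by the dg-category and its negative cyclic class. \hfill $\Box$

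\begin{cor}\label{c2}
Let $Y$ be a smooth projective variety, let $D\subset Y$ be a smooth connected anticanonical divisor with normal bundle $N$, and let $E$ be an elliptic curve.
\begin{enumerate}
\item If $N$ is globally generated, then $\Perf((Y-D)\times E^3)$ is a localization of a smooth and proper Calabi--Yau dg-category of dimension $\dim Y+3$.
\item If $D\simeq E^3$, then $\Perf(Y-D)$ is a localization of a smooth and proper Calabi--Yau dg-category of dimension $4$.
\end{enumerate}
\end{cor}

\textit{Proof:} (1) Blow up $Y$ along a smooth member of $|N|$. The strict transform of $D$ is anticanonical, its normal bundle is trivial, and its complement
contains $Y-D$. The product with $E^3$ is a filling with cotwist $[-2]$, and we apply Proposition \ref{p3} and Theorem \ref{t1}.
(2) Here $\kappa=N[-2]$ lies in $\Fill$, and so does $\kappa^{-e}$ by Proposition \ref{p3}. Hence $\kappa^{-1}=\kappa^{e-1}\kappa^{-e}$ and $\id$ lie in $\Fill$.
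\hfill $\Box$

\section{Applications: rational Calabi--Yau categories and crepant resolutions}

In this section $E$ is the elliptic curve with $\operatorname{Aut}(E,0)=\mu_6$. \\

\textbf{Calabi--Yau categories birational to projective space.}

\begin{thm}\label{t2}
For every $d\geq4$ there are a smooth and proper Calabi--Yau dg-category $T$ of dimension $d$, a dense open subset $U\subset\PP^d$, and a
localization $T\to\Perf(U)$.
\end{thm}

\textit{Proof:} We use the boundary $D=[(E^3\times D')/G]$ of Proposition \ref{p3}, with $n=d-1$. For $d=4$, take $G=\mu_3$ and let $D'$ be a point.
For $d>4$, let $D'$ be a double cover of $\PP^{d-4}$ branched along a smooth hypersurface of degree $2d-6$. Take $G=\mu_6$, acting on $D'$ through the covering
involution. In both cases $G$ preserves the volume form, and $D/\iota$ is birational to $E^3/\mu_6\times\PP^{d-4}$. This variety is rational, because
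$E^3/\mu_6$ is rational by a theorem of Oguiso and Truong \cite{ot}.

Let $Y$ be the quotient stack of $D\times\PP^1$ by the involution $(\iota,\zeta\mapsto\zeta^{-1})$. The form $\eta\wedge d\zeta/\zeta$ is invariant. So the image of
$D\times\{0,\infty\}$ is an anticanonical divisor, which is isomorphic to $D$ and has trivial normal bundle. The orbifold HKR theorem gives $HH^0(Y)=\CC$ and
$HH_{\geq n}(Y)=0$, since $\iota^*\eta=-\eta$ and $HH_*(\PP^1)$ is invariant and concentrated in degree $0$. By Lemma \ref{l1}, $\Perf(Y)$ is a filling with cotwist $[-2]$.
Proposition \ref{p3} and Theorem \ref{t1} give $T$ and a localization $T\to\Perf(Y-D)$.

Finally, $Y$ has trivial generic stabilizer. The involution changes the sign of the coordinate $(\zeta-1)/(\zeta+1)$, so $Y$ is birational to a line bundle over $D/\iota$.
It is therefore rational, and $Y-D$ contains a dense open subset of $\PP^d$. \hfill $\Box$ \\

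These categories are not admissible subcategories of smooth projective varieties, so they lie outside the geometric class of \cite{or}. Indeed, suppose that $T$ were admissible in $\Perf(Q)$ with $Q$ smooth
and projective. The functor $\Perf(Q)\to T\to\C[x^{\pm1}]$ would have a kernel on $Q\times D\times\mathbb G_m$, and this kernel would extend to $Q\times D\times\mathbb A^1$. Then the class
$\eta\otimes dx/x$ would be regular at $x=0$. \\

\textbf{A crepant resolution of an irrational singularity.} Let $R$ be a Gorenstein domain. To give a \emph{strongly crepant categorical resolution}
of $\Spec R$ in the sense of \cite[\S 2.2]{vdb}, it is enough to give the following data:
\begin{itemize}
\item a smooth and $R$-finite dg-category $T$;
\item an object $\OO_T\in T$ such that $R\to\End(\OO_T)$ is an equivalence;
\item functorial equivalences of $R$-modules $\Hom_R(\Hom_T(P,P'),R)\simeq\Hom_T(P',P)$.
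\end{itemize}
The functors $\pi^*$ and $\pi_*$ are then $-\otimes_R\OO_T$ and $\Hom_T(\OO_T,-)$. The notion is due to Kuznetsov \cite{ku}. As in \cite{vdb}, smoothness means
smoothness of the dg-category, whereas \cite{ku} asks for an admissible embedding in a smooth variety. We do not claim such an embedding.

The third item follows from a Calabi--Yau structure, by an argument modelled on the theory of rigid dualizing complexes \cite{vdb2}.

\begin{lem}\label{l7}
Let $R$ be a Gorenstein domain of dimension $d$ with $\omega_R\simeq R$. Let $T$ be smooth, $R$-finite and Calabi--Yau of dimension $d$. Then the bimodule
$\Hom_R(T,R)$ is equivalent to $T$.
\end{lem}

\textit{Proof:} Choose a surjection onto $R$ from a polynomial ring $S$ in $r$ variables. Choosing a generator, we replace $T$ by a dg-algebra $B$ over $S$. It is perfect as an
$S$-module. Put $B^\vee=\Hom_S(B,S)\simeq\Hom_R(B,R)[d-r]$.

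The diagonal $B$ lies in the thick subcategory generated by $B\otimes_\CC B$. Tensor this statement, over $S\otimes S$, with the Koszul resolution of $S$. The left hand side
then contains $B$ as a direct summand, so $B$ lies in the thick subcategory generated by $B\otimes_SB$. Hence a $B$-module which is perfect over $S$ is perfect over $B$. This applies to $B^\vee$.

For an $S\otimes S$-module $J$, put $\Phi(J)=\Hom_{B^e}(B,B\otimes_SJ\otimes_SB)$. Then $\Phi(S\otimes S)=B^!$. Also
$\Phi(\Hom_\CC(S,S))=\Hom_B(B^\vee,B)$, because $B\otimes_S\Hom_\CC(S,S)\otimes_SB\simeq\Hom_\CC(B^\vee,B)$. As $B$ is supported on the diagonal of $\Spec S\times\Spec S$, the
bimodule $\Phi(J)$ depends only on the local cohomology of $J$ along the diagonal. For $\Hom_\CC(S,S)$ this is the bimodule $\mathrm{Diff}(S)$ of differential operators, and for
$S\otimes S$ it is $\mathrm{Diff}(S)[-r]$. So $\Hom_B(B^\vee,B)\simeq B^![r]\simeq B[r-d]$. Since $B^\vee$ is perfect over $B$, dualizing gives $B^\vee\simeq B[d-r]$.
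\hfill $\Box$ \\

Let $\widetilde D\to E^3/\mu_3$ be the crepant resolution. It is a smooth projective threefold with trivial canonical bundle and with $H^1(\OO)=H^2(\OO)=0$. Its exceptional divisor $\Pi$ is a disjoint
union of $27$ planes. By \cite{bkr} there is an equivalence
$$\Perf(\widetilde D)\simeq\C=\Perf([E^3/\mu_3]),$$
which is linear over $E^3/\mu_3$ and preserves the structure sheaf.

Choose an ample line bundle $H$ on $E^3/\mu_3$. After replacing it by a power, we may assume that $L=H(-\Pi)$ is ample on $\widetilde D$, and that $H[2l]\in\Fill$ for all $l$
(Proposition \ref{p3}). We set
$$R=\bigoplus_{k\geq0}H^0(\widetilde D,L^k),\qquad Z=\Spec R,$$
and we let $\mathfrak m$ be the ideal of the vertex.

\begin{thm}\label{t3}
The variety $Z$ is a normal Gorenstein fourfold with an isolated singularity which is not rational. It has a strongly crepant categorical resolution $T$,
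whose restriction to the smooth locus $Z^{sm}$ is $\Perf(Z^{sm})$.
\end{thm}

\textit{Proof:} By Kodaira vanishing, $H^i(\widetilde D,L^k)=0$ for $i=1,2$ and all $k\in\ZZ$. So the normal ring $R$ is Cohen--Macaulay, and $\omega_R\simeq R$ because $\omega_{\widetilde D}$ is trivial.
The total space of $L^{-1}$ resolves $Z$, and its zero section is an anticanonical divisor. Let $Y$ be its blow-up along the copy of $\Pi$ in the zero section.
The strict transform $i:\widetilde D\to Y$ of the zero section is again anticanonical, and its normal bundle is $L^{-1}(-\Pi)=H^{-1}$. We have
$$H^*(Y,\OO_Y)=R\oplus\CC[-3],$$
and restriction to $\widetilde D$ is an isomorphism on $H^3$. In particular the singularity is not rational.

We consider two fillings of $\C$. The first is $X_1=\Perf([E^3/\mu_6])$, with $f_1=\varpi_*$, from Proposition \ref{p3} (1). The second is $X_2=\Perf(Y)$, with $f_2=i_*$. Their join $X$ is a filling over
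$R$, with cotwist $\kappa=\iota^*[-1]\circ H^{-1}[-2]$. Both $\id$ and $\kappa^{-1}=H[4]\circ\iota^*[-1]$ belong to $\Fill$. Theorem \ref{t1} provides a smooth and $R$-finite
Calabi--Yau dg-category $T$ of dimension $4$. Away from the vertex, $\C$ and $X_1$ vanish, so $T$ restricts to $\Perf(Z^{sm})$. Lemma \ref{l7} gives the required duality.
By Theorem \ref{t1} (2), it remains to find an object of $X$ which is killed by $F$ and has endomorphism algebra $R$.

Take $m_1=\OO\in X_1$ and $m_2=\OO_Y(-\widetilde D)[1]\in X_2$, so that $F_2m_2=i^!m_2=\OO_{\widetilde D}$. Formula (\ref{e1}) gives
$$\End_X(m_1)=\CC,\qquad \End_X(m_2)=\mathbb R\Gamma(Y,\OO),\qquad \Hom_X(m_2,m_1)=0,$$
$$\Hom_X(m_1,m_2)=\Hom(\OO,\varpi_*\OO)=\mathbb R\Gamma(\widetilde D,\OO).$$
Let $\OO_T$ be the fiber of the morphism $m_1\to m_2$ which corresponds to the function $1$. Then
$$\End_X(\OO_T)\simeq\fib\big(\CC\oplus\mathbb R\Gamma(Y,\OO)\to\mathbb R\Gamma(\widetilde D,\OO)\big)\simeq R,$$
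since the two classes of degree $3$ cancel.

As a module over $X_1\times X_2$, the object $\OO_T$ has components $\fib(\OO\to\varpi_*\OO)=\varepsilon[-1]$ and $m_2[-1]$. Up to a shift, its structure morphism
$F_2\OO_T\to F_1\OO_T$ is the composite $\OO\to\varpi^*\varpi_*\OO\to\varpi^*\varepsilon$ of the unit and the projection. It is adjoint to the non-zero projection
$\varpi_*\OO\to\varepsilon$, and $\varpi^*\varepsilon\simeq\OO$, so it is an isomorphism. Hence $F\OO_T=0$. \hfill $\Box$ \\

The method does not reach dimensions $2$ and $3$, and the reason is visible in (\ref{e2}). Each commutator costs a shift by $4$, and gains a shift by $2$ for each factor of
$E^3$. With two factors these exactly balance. We do not know whether a cone over a K3 surface can have a strongly crepant categorical resolution, nor whether
a smooth and proper Calabi--Yau dg-category of dimension $2$ or $3$ can be birational to a projective space.

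\end{document}
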